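\documentclass[11pt,reqno]{amsart}
\usepackage[hmargin=3.5cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\word}[1]{\langle #1\rangle}

\title{A short construction of steady Euler flows that compute with advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cardona proved that every polynomial-time Turing machine with polynomial advice is simulated, in polynomial time, by a stationary Euler flow on a Riemannian solid torus. We give a short self-contained proof, with explicit formulas for the vector field and the metric. The return map of the flow is a composition of two shears, a linear saddle and a twist. The construction fits in any three-manifold. It also shows that every language is decided in quadratic time by some smooth stationary Euler flow.
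\end{abstract}

\maketitle

\section{Introduction}

A dynamical system can be regarded as a computer, whose input is an initial condition and whose output is read from the regions that the orbit visits. Moore \cite{Mo} showed that maps of the plane can run Turing machines in this way, and Cardona, Miranda, Peralta-Salas and Presas \cite{CMPP} carried his construction over to three-dimensional ideal fluids. A continuous system can also store information that is not computable. A standard model for this is a machine with advice, which receives with each input a string that depends only on the size of the input. Polynomial time and advice of polynomial length define the class $P/poly$, whose role in analog computation was studied by Siegelmann \cite{Sig,Sig2} and by Bournez and Cosnard \cite{BC}.

A vector field $X$ on a Riemannian three-manifold $(M,g)$, tangent to the boundary, is a stationary solution to the Euler equations if
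\[
\nabla_XX=-\nabla p,\qquad \operatorname{div}X=0
\]
for some function $p$, the pressure. All fields and metrics in this paper are $C^\infty$. Our purpose is to give a simple proof of the main theorem of \cite{C}.

\begin{theorem}[Cardona]\label{thm:main}
Let $(T,a)$ be a polynomial-time Turing machine with polynomial advice. There are a metric $g$ on the solid torus $U$ and a stationary solution to the Euler equations in $(U,g)$ that simulates $(T,a)$ in polynomial time. The same is true with any three-manifold, such as $S^3$ or $\R^3$, in place of $U$.
\end{theorem}

The notion of simulation is that of \cite{C}; it is recalled in Definition \ref{def:simu}. The encoding of configurations is explicit and depends neither on the transition function nor on the advice.

The proof in \cite{C} has a symbolic part and a geometric part. The first combines Siegelmann's procedure for extracting the advice from an infinite string, Bennett's reversible simulation, a reduction to one tape, and Moore's maps of Cantor blocks, which are then extended to an area-preserving diffeomorphism. The second realizes this diffeomorphism by a Reeb flow, adjusts the return time, and applies the correspondence of Etnyre and Ghrist \cite{EG}. On the solid torus, the later work of Dyhr, Gonz\'alez-Prieto, Miranda and Peralta-Salas \cite{DGMP} offers a replacement for the contact geometry, but it takes the disk map as given. The recent constructions of Reeb flows in \cite{CGM} and of forced Navier--Stokes flows in \cite{OAI} also pass through reversible machines and piecewise affine maps.

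We use none of these results. Our observation is that a smooth function has room for a whole transition table. The decimal codes of the words of length $\ell$ are about $10^{-\ell}$ apart, so a $C^\infty$ function can take arbitrary values of size $10^{-\ell^2}$ at them. A shear can therefore write the next word, at this tiny scale, in the second coordinate of the point that encodes the current word. A saddle magnifies it to unit size in about $\ell^2$ iterations, a second shear erases the old word, and a quarter turn restores the starting position. Since no locality is required of the transition, receiving the advice is a step like any other, and injectivity is obtained just by keeping the earlier configurations in the word.

Several ideas in this scheme have precedents. Keeping a history, and erasing the old data by means of the new, go back to Bennett \cite{Ben}. Prescribing a system separately at each of countably many encoded configurations is the method of Koiran, Cosnard and Garzon \cite{KCG}. It was adapted to Euler flows in \cite{CMP}, on a non-compact domain and with an exponential slow-down. The magnification of small perturbations near a saddle is familiar from the theory of homoclinic tangencies, see \cite{GTS}. Finally, our metric is an explicit instance of the construction with a closed one-form in \cite{DGMP}, which is also mentioned in \cite[Section 4.3]{C}.

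\medskip
\textbf{Organization of the paper.} Section \ref{sec:symb} turns a machine with advice into an injective map on words. Section \ref{sec:disk} realizes any such map by an area-preserving diffeomorphism of the disk. In Section \ref{sec:flow} we suspend it, prove Theorem \ref{thm:main}, and discuss some variations, including the question of upper bounds raised in \cite{C}. Statements of \cite{C} are numbered as in its arXiv version.

\section{Symbolic encoding}\label{sec:symb}

In this section we fix the model of computation and write its configurations as words.

\subsection{Turing machines with polynomial advice}
We follow the conventions of \cite{C}. A machine $T$ has a finite set of states $Q$ and a finite alphabet $\Sigma$ containing a blank symbol $0$. A \emph{configuration} is a pair $c=(q,t)$, where $q\in Q$ and the tape $t\in\Sigma^{\Z}$ has finitely many non-blank symbols. An ordinary step depends on $(q,t_0)$: it changes the state, rewrites $t_0$, and shifts the tape by at most one cell. No step is taken from the halting state $q_{halt}$.

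An \emph{input of size $n$} is a tape $s=\dots0.s_0\dots s_n0\dots$ with $s_n\neq0$. Its \emph{initial configuration} is $(\tilde q_0,s)$, where $\tilde q_0\in Q$ is a state that no step leads to. The \emph{advice} is an arbitrary sequence $a=(a_n)$ of finite strings over $\Sigma$. It is received in the first step, which is
\[
(\tilde q_0,s)\longmapsto(q_0,\ \dots0.s_0\dots s_n\,a_n\,0\dots)
\]
for a fixed state $q_0$. All later steps are ordinary. We write $\Delta$ for the map that performs one step of either kind, and call $(T,a)$ \emph{reversible} if $\Delta$ is injective.

The \emph{computation} of $s$ is the sequence $c_j=\Delta^j(\tilde q_0,s)$, $0\le j\le N$, which ends when the state is $q_{halt}$. That $(T,a)$ is a polynomial-time machine with polynomial advice means that there is a polynomial $P$, with coefficients in $\N$, such that $|a_n|\le P(n)$ and $N\le P(n)$ for all inputs of size $n$.

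\subsection{Word systems}
Let $\W$ be the set of non-empty finite words in the digits $1$ and $2$, and let $|w|$ denote the length of $w$.

\begin{defi}
A \emph{word system} consists of a set $S\subset\W$, an injective map $\sigma:S\to\W$, and a function $m:S\to\N$ such that $m(w)\ge\max(|w|,|\sigma(w)|)^2$.
\end{defi}

The number $m(w)$ will be the time that the fluid takes to pass from $w$ to $\sigma(w)$.

Assign distinct words of a common length $b$ to the elements of $Q\sqcup\Sigma\sqcup\{\#\}$. Given $c=(q,t)$, let $\ell\geq 0$ be the least integer such that $t_i=0$ for $|i|>\ell$. We denote by $\word{c}\in\W$ the word, of length $b(2\ell+3)$, that spells
\[
q\;t_0\;t_1\,t_{-1}\cdots t_\ell\,t_{-\ell}\;\#.
\]
Because of the end marker, $\word{c}$ is not a prefix of $\word{c'}$ if $c\neq c'$. In particular, a product of such words can be factored in only one way.

\begin{lemma}\label{lem:words}
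Let $(T,a)$ be a polynomial-time machine with polynomial advice. There are a word system $(S,\sigma,m)$ and a polynomial $K$ with the following property. If $c_0,\dots,c_N$ is the computation of an input of size $n$, then the words $w_j=\sigma^j(\word{c_0})$ are defined for $j\le N$, the word $w_j$ begins with $\word{c_j}$, and
\[
m(w_j)=K(n)\quad\text{for } j<N,\qquad w_N\notin S.
\]
If $(T,a)$ is reversible, we can arrange that $w_j=\word{c_j}$.
\end{lemma}

\begin{proof}
Each $c_j$ has $\ell\le n+2P(n)$, so the word $\word{c_N}\cdots\word{c_0}$ has length at most
\[
L(n)=b\,(P(n)+1)(2n+4P(n)+3).
\]
Put $K=L^2$. Call a \emph{record of size $n$} any word $w=\word{c'_j}\cdots\word{c'_0}$, $j\ge0$, in which $c'_0$ is the initial configuration of an input of size $n$ and no other factor has state $\tilde q_0$. Define
\[
\sigma(w)=\word{\Delta(c'_j)}\,w,\qquad m(w)=K(n),
\]
on the set $S$ of records for which $c'_j$ is not halting and $|\word{\Delta(c'_j)}\,w|\le L(n)$. Deleting the first factor of $\sigma(w)$ gives back $w$, so $\sigma$ is injective. This is a word system, and $w_j=\word{c_j}\cdots\word{c_0}$ has the stated properties.

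If $\Delta$ is injective, a configuration that occurs in a computation determines the input and the step: follow it backwards until the state is $\tilde q_0$. We may then let $S$ consist of the words $\word{c_j}$ with $j<N$, over all inputs, and set $\sigma(\word{c_j})=\word{c_{j+1}}$ and $m(\word{c_j})=K(n)$.
\end{proof}

\section{Simulation with area-preserving maps of the disk}\label{sec:disk}

In this section we realize an arbitrary word system by a diffeomorphism. The \emph{code} of a word $w$ is the number whose decimal expansion is $1.w$, that is,
\[
\kappa(w)=1+\sum_{i=1}^{|w|}w(i)\,10^{-i}\in[1.1,\,2),
\]
where $w(i)$ is the $i$-th digit of $w$. If two words, continued by zeros, first differ in position $i$, then
\begin{equation}\label{eq:sep}
|\kappa(w)-\kappa(w')|\ \ge\ 10^{-i}-2\sum_{k>i}10^{-k}\ =\ \tfrac79\,10^{-i}.
\end{equation}

\begin{lemma}\label{lem:interp}
Let $(\lambda_w)_{w\in\W}$ be real numbers with $|\lambda_w|\le2\cdot10^{-|w|^2}$. There is a smooth function $f:\R\to\R$ that vanishes on $(-\infty,1]$ and satisfies $f(\kappa(w))=\lambda_w$ for all $w\in\W$.
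\end{lemma}

\begin{proof}
Choose a smooth function $\psi$ supported in $[-1,1]$ with $\psi(0)=1$, and set
\begin{equation}\label{eq:series}
f(x)=\sum_{w\in\W}\lambda_w\,\psi\big(10^{|w|+2}(x-\kappa(w))\big).
\end{equation}
There are $2^\ell$ words of length $\ell$, so the series of $k$-th derivatives is dominated by
\[
\|\psi^{(k)}\|_\infty\sum_{\ell\ge1}2^{\ell+1}\,10^{k(\ell+2)-\ell^2}<\infty.
\]
Hence $f$ is smooth. Every term vanishes for $x\le1$. A word $w'\ne w$ first differs from $w$ in a position $i\le|w|+1$, so by \eqref{eq:sep} the term of $w$ vanishes at $\kappa(w')$.
\end{proof}

Let $D\subset\R^2$ be the closed disk of radius $5$ about the origin, and write $r=\sqrt{x^2+y^2}$. The Hamiltonian vector field of a function $h$ is $h_y\partial_x-h_x\partial_y$, where subscripts denote partial derivatives. We represent a word $w$ by the point $e(w)=(\kappa(w),0)$, and we put $B=[0,\frac15]^2$.

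\begin{theorem}\label{thm:disk}
Let $(S,\sigma,m)$ be a word system. There are smooth functions $h_1,\dots,h_4$ on $D$, vanishing for $r\ge4$, such that the composition $F=F_4\circ F_3\circ F_2\circ F_1$ of the time-one maps of their Hamiltonian fields has the following properties.
\begin{enumerate}
\item If $w\in S$, then $F^{m(w)}(e(w))=e(\sigma(w))$, and $F^k(e(w))\in B$ for $0<k<m(w)$.
\item If $w\notin S$, then $F^k(e(w))\in B$ for all $k>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:interp} there are smooth functions $f_+$ and $f_-$, vanishing on $(-\infty,1]$, such that
\[
f_+(\kappa(w))=10^{-m(w)}\kappa(\sigma(w)),\qquad f_-(\kappa(\sigma(w)))=10^{-m(w)}\kappa(w)
\]
for $w\in S$, and each is zero at all the codes where no value has been prescribed. The second prescription is consistent because $\sigma$ is injective, and the values are small enough by the lower bound on $m$. Choose also a smooth function $\theta(r)$ equal to $0$ for $r\le\frac12$ and to $\frac\pi2$ for $r\ge1$.

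We first work in the whole plane, with the following Hamiltonians and time-one maps:
\begin{align*}
h_1&=-\textstyle\int_0^xf_+(\tau)\,d\tau, & F_1(x,y)&=(x,\ y+f_+(x)),\\
h_2&=-xy\ln10, & F_2(x,y)&=(x/10,\ 10y),\\
h_3&=-\textstyle\int_0^yf_-(\tau)\,d\tau, & F_3(x,y)&=(x-f_-(y),\ y),\\
h_4&=\textstyle\int_0^r\theta(\tau)\,\tau\,d\tau, & F_4&=\text{clockwise rotation by the angle }\theta(r).
\end{align*}
The flows of $h_1$, $h_3$ and $h_4$ fix every point of $B$.

Let $w\in S$, and write $\xi=\kappa(w)$, $\xi'=\kappa(\sigma(w))$ and $m=m(w)$. The points
\[
\zeta_k=(10^{-k}\xi,\ 10^{k-m}\xi'),\qquad 0\le k\le m,
\]
lie in $B$ for $0<k<m$. Therefore, in the first $m$ iterations of $F$, the only maps that move the point $e(w)$ are those displayed here:
\[
(\xi,0)\xrightarrow{F_1}\zeta_0\xrightarrow{F_2}\zeta_1\xrightarrow{F_2}\cdots\xrightarrow{F_2}\zeta_m=(10^{-m}\xi,\xi')\xrightarrow{F_3}(0,\xi')\xrightarrow{F_4}(\xi',0).
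\]
This proves (1). If $w\notin S$, then $f_+(\kappa(w))=0$ and $F^k(e(w))=(10^{-k}\kappa(w),0)$, which proves (2).

All the Hamiltonian trajectories used above stay in $[0,2]^2\subset\{r<3\}$. They are unchanged when we multiply each $h_i$ by a smooth function equal to $1$ for $r\le3$ and to $0$ for $r\ge4$.
\end{proof}

\section{Computation with advice by steady Euler flows}\label{sec:flow}

In this section we recall what it means for a flow to simulate a machine, and we turn the map of Theorem \ref{thm:disk} into a fluid flow.

\subsection{Simulation and time complexity}
An \emph{encoding} in a manifold $M$ assigns to each configuration $c$ a point $\varphi(c)\in M$ and an open neighborhood $V_c$ of $\varphi(c)$, the sets $V_c$ being pairwise disjoint.

\begin{defi}\label{def:simu}
A vector field $X$ on $M$ \emph{simulates $(T,a)$ in polynomial time} if there are an encoding and a polynomial $K$ such that, for the computation $c_0,\dots,c_N$ of any input of size $n$, the integral curve $\gamma$ of $X$ with $\gamma(0)=\varphi(c_0)$ satisfies
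\[
\gamma(K(n)\,j)\in V_{c_j},\qquad 0\le j\le N.
\]
The simulation is \emph{exact} if $\gamma(K(n)\,j)=\varphi(c_j)$ for $0\le j\le N$.
\end{defi}

Exact simulation is \cite[Definition 6]{C}, with the added requirement that the duration $K_s$ of a step on input $s$ be a polynomial in the size of $s$. The version with open sets is \cite[Remark 9]{C}. In \cite[Remark 7]{C} the $j$-th step may be postponed to time $K_sR(j)$, for a polynomially bounded delay $R$. The proof there takes $K_s=1$, and the dependence on $n$ is carried by the delay, which includes the time spent extracting $a_n$. With either convention the output is reached in time polynomial in $n$.

We will simulate every machine, and every reversible machine exactly. The next remark, which is not used in the proof, explains why the distinction is necessary.

\begin{remark}
Some machines admit no exact simulation, even with arbitrary constants $K_s$ and an integer-valued polynomially bounded delay $R$. Suppose that all inputs in a set $E$ reach the same non-halting configuration $c$ at step $j$, and let $k=R(j+1)-R(j)$. For every $s\in E$, the flow takes $\varphi(c)$ to $\varphi(\Delta(c))\neq\varphi(c)$ in time $kK_s$. So the numbers $K_s$ take at most $|k|$ values modulo the period of this orbit, and a single value if it is not periodic. The initial points are obtained from $\varphi(c)$ by flowing for time $-K_sR(j)$, whence $|E|\le|k|$. This fails for a machine that erases its input and so merges $2^{n+1}$ inputs at step $n+2$. Accordingly, the proof in \cite{C} first replaces the machine by a reversible one, and its points encode configurations that contain a history. Our records serve the same purpose.
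\end{remark}

\subsection{Steady flows that compute $P/poly$}
Let $U=D\times\R/\Z$, with coordinates $(x,y,z)$.

\begin{lemma}\label{lem:susp}
Let $h_1,\dots,h_4$ and $F$ be as in Theorem \ref{thm:disk}. There are a metric $g$ and a unit vector field $X$ on $U$ such that
\[
\nabla_XX=0,\qquad\operatorname{div}X=0,\qquad dz(X)=1,
\]
and the time-one map of $X$ sends $(\zeta,0)$ to $(F(\zeta),0)$ for all $\zeta\in D$. Moreover, $X=\partial_z$ wherever $r\ge4$ or $|z|\le\frac16$.
\end{lemma}

\begin{proof}
For $i=1,\dots,4$, let $\beta_i\geq0$ be a smooth function on $\R/\Z$ with integral one and support in $(\frac i6,\frac{i+1}6)$. Put $H=\sum_i\beta_i(z)h_i(x,y)$ and
\begin{align*}
X&=\partial_z+H_y\,\partial_x-H_x\,\partial_y,\\
g&=(dx-H_y\,dz)^2+(dy+H_x\,dz)^2+dz^2.
\end{align*}
As $z$ goes once around the circle, the point $(x,y)$ follows the Hamiltonian flows of $h_1,\dots,h_4$ in turn, each for a total time one. So the return map is $F$, and $X=\partial_z$ on the stated sets.

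The volume form of $g$ is $dx\wedge dy\wedge dz$, hence $\operatorname{div}X=H_{yx}-H_{xy}=0$. The first two one-forms in $g$ vanish on $X$, so $g(X,\cdot)=dz$ and $g(X,X)=1$. Since $dz$ is closed, $g(\nabla_YX,Z)$ is symmetric in $Y$ and $Z$. Thus, for every $Z$,
\[
g(\nabla_XX,Z)=g(\nabla_ZX,X)=\tfrac12\,Z\big(g(X,X)\big)=0.\qedhere
\]
\end{proof}

For a word $u$, consider the open box
\[
V(u)=\big\{|x-\kappa(u)|<\tfrac13\,10^{-|u|},\ \ |y|<1,\ \ |z|<\tfrac1{10}\big\}\subset U.
\]
If $w$ begins with $u$, then $0\le\kappa(w)-\kappa(u)<\frac29\,10^{-|u|}$, so $(e(w),0)\in V(u)$. If neither of $u,u'$ is a prefix of the other, then $V(u)$ and $V(u')$ are disjoint by \eqref{eq:sep}. Hence
\begin{equation}\label{eq:enc}
\varphi(c)=(e(\word{c}),0),\qquad V_c=V(\word{c})
\end{equation}
is an encoding. The following statement is the precise form of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:euler}
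Let $(T,a)$ be a polynomial-time Turing machine with polynomial advice. There are a metric on $U$ and a stationary solution to the Euler equations, with constant pressure, that simulates $(T,a)$ in polynomial time with the encoding \eqref{eq:enc}. If $(T,a)$ is reversible, the simulation can be taken exact. The same holds in any three-manifold $M$, after embedding $U$ in $M$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:disk} to the word system of Lemma \ref{lem:words}, and let $X$ and $g$ be given by Lemma \ref{lem:susp}. Then $X$ is tangent to $\partial U$ and solves the stationary Euler equations with constant pressure. For an input of size $n$, the integral curve that starts at $\varphi(c_0)=(e(w_0),0)$ satisfies, by induction on $j$,
\[
\gamma(K(n)\,j)=\big(F^{K(n)j}(e(w_0)),0\big)=(e(w_j),0),\qquad0\le j\le N.
\]
This point lies in $V_{c_j}$, because $w_j$ begins with $\word{c_j}$. In the reversible case $w_j=\word{c_j}$ and the point is $\varphi(c_j)$.

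Now embed $U$ in a coordinate ball of $M$. Let $\rho(r)$ be a smooth function equal to $1$ for $r\le4$ and to $0$ for $r\ge\frac92$. Since $X=\partial_z$ for $r\ge4$, we have $X(\rho)=0$. Therefore
\[
\operatorname{div}(\rho X)=0,\qquad\nabla_{\rho X}(\rho X)=\rho^2\nabla_XX=0.
\]
Extend $\rho X$ by zero, and use a partition of unity to choose a metric on $M$ that equals $g$ near $\{r\le\frac92\}$. This gives a stationary solution on $M$. The curves $\gamma$ stay in $\{r<3\}$ and are not affected.
\end{proof}

As in \cite[Remark 8]{C}, the result of a computation can be read from a fixed open set, with a margin that does not depend on the input.

\begin{lemma}\label{lem:read}
Let $X$ be the field obtained from any word system, and let $u,w\in\W$. If one of the iterates $\sigma^j(w)$, $j\ge0$, is defined and begins with $u$, then the forward trajectory of $(e(w),0)$ enters $V(u)$. Otherwise its distance to $V(u)$ is at least a positive constant independent of $w$.
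\end{lemma}

\begin{proof}
In the first case the trajectory passes through $(e(\sigma^j(w)),0)\in V(u)$. In the second, consider a point of the trajectory with $|z|\le\frac16$. Its projection to $D$ is $F^k(e(w))$ for some $k\ge0$, which by Theorem \ref{thm:disk} lies in $B$ or equals some $e(\sigma^j(w))$. Either way $|x-\kappa(u)|\ge\frac79\,10^{-|u|}$, using \eqref{eq:sep} for the latter. So the trajectory avoids a fixed neighborhood of the compact closure of $V(u)$.
\end{proof}

For instance, let $u$ spell $q_{halt}$ followed by a symbol $\alpha\in\Sigma$. The trajectory of an input enters $V(u)$ if and only if the machine halts with $t_0=\alpha$, and in that case it does so by time $K(n)P(n)$. Thus every language in $P/poly$ is decided by a stationary Euler flow in polynomial time.

\subsection{Variations and consequences}
We close with some comments on the construction. They are not needed for Theorem \ref{thm:main}.

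\medskip
\noindent\textbf{Orbit length.} The computing trajectories have unit speed. So the simulation is also polynomial when time is measured by length, as proposed in \cite{BGP}.

\medskip
\noindent\textbf{Computability.} The point $\varphi(c)$ has rational coordinates that are written down directly from $c$. For the system of records, each coefficient of $f_\pm$ in \eqref{eq:series} is a rational number found from the word by at most one application of $\Delta$. The advice is consulted only for the terms that implement a first step $c_0\mapsto c_1$. The series converge in every $C^k$ norm at an explicit rate. With computable choices of the auxiliary functions, $X$ and $g$ are therefore computable relative to the advice.

The flows do differ from those of \cite{C} in two respects that are not part of the theorem. They involve an infinite series rather than finitely many affine pieces, and their extension to $M$ has compact support rather than being a non-vanishing Beltrami field.

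\medskip
\noindent\textbf{Machines without a time bound.} In the definition of the system of records, drop the restriction on the length and put $m(w)=|\sigma(w)|^2$. This gives a word system for any machine. By Lemma \ref{lem:read}, with $u$ spelling $q_{halt}$, the trajectory of an input enters $V(u)$ exactly when the machine halts. For a universal machine without advice, we obtain a computable stationary Euler flow with an undecidable reachability problem, as first constructed in \cite{CMPP}.

\medskip
\noindent\textbf{Upper bounds.} The problem of bounding the computational capacity of stationary ideal fluids from above is raised in \cite{C}. If smoothness is the only requirement on the field and the metric, there is no such bound.

\begin{corollary}
For every language $\mathcal L\subset\W$ there are a metric on $U$ and a stationary solution to the Euler equations with the following property. The forward trajectory of $(e(1v),0)$ is in $V(2)$ at time $(|v|+1)^2$ if $v\in\mathcal L$, and stays a uniformly positive distance away from $V(2)$ if $v\in\W\setminus\mathcal L$.
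\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:disk} and Lemmas \ref{lem:susp} and \ref{lem:read} to the word system with $S=\{1v: v\in\mathcal L\}$, $\sigma(1v)=2v$ and $m(1v)=(|v|+1)^2$.
\end{proof}

An upper bound such as $P/poly$ can therefore hold only under further hypotheses. Natural candidates are analyticity, a fixed metric, or a bound on the resources needed to evaluate the field.

\end{document}
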